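# Matrix sensing is matrix denoising: optimal sample size, parametric rates, weak signals and overspecified rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agterberg and Vidal showed that Lipschitz functions of the factorized and nuclear-norm estimators in Gaussian matrix sensing behave like those of hard and soft thresholding in matrix denoising. They need $n\gg dr^2$ samples, the true rank $r$, and a strong, well-conditioned signal. We prove two stronger theorems for any search rank $k\ge r$.

- Under a spectral gap condition, $n\ge Cdk$ samples suffice. The normalized error is $O(n^{-1/2}\log d)$ at an explicit effective noise level.
- With no condition on the nonzero eigenvalues of the signal, the equivalence holds for all second-order critical points simultaneously, whenever $n\gg dk$ and $k\ll d$.

## 1. Setting and previous results

Let $\mathbb S$ be the space of symmetric $d\times d$ matrices with the Frobenius inner product. A GOE matrix $H$ is a standard Gaussian vector in $\mathbb S$. We write $\|\cdot\|$ for the operator or Euclidean norm, $\lambda_1\ge\lambda_2\ge\cdots$ for eigenvalues, and $A=A_+-A_-$ for positive and negative parts. "Lipschitz" refers to $\|\cdot\|_F$.

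Let $M\succeq0$ have rank $r\le k$, where $1\le k<d$. We observe
$$y=\mathcal XM+\varepsilon,\qquad (\mathcal XZ)_i=\langle X_i,Z\rangle/\sqrt n,$$
with independent GOE matrices $X_1,\dots,X_n$ and independent noise $\varepsilon\sim N(0,\sigma^2I_n)$, $\sigma>0$. Fix $K>0$. For $0\le\lambda\le K\sigma\sqrt d$, put
$$\mathcal L(Z)=\tfrac12\|y-\mathcal XZ\|^2+\lambda\operatorname{tr}Z .$$

The *convex estimator* minimizes $\mathcal L$ over $Z\succeq0$. Let $\mathcal S_\lambda$ be the set of matrices $UU^\top$ for which $U\in\mathbb R^{d\times k}$ is a second-order critical point of $U\mapsto\mathcal L(UU^\top)$, meaning zero gradient and positive semidefinite Hessian. This includes all local minima.

For $Y$ with ordered eigenvectors $v_i$, define
$$\eta_\lambda(Y)=\sum_{i\le k}(\lambda_i(Y)-\lambda)_+v_iv_i^\top .$$
Thus $\eta_0$ is hard thresholding, and $\eta_\lambda$ is soft thresholding when $\lambda\ge\lambda_{k+1}(Y)$.

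**The result of Agterberg and Vidal [1].** They assume $k=r$, $n\ge Cdr^2$, a bounded condition number, and $C_1\sigma\sqrt{dr}<\lambda_r(M)<C_2\sigma\sqrt{dr}$. They treat $\lambda=0$ (nonconvex) and $\lambda$ a large multiple of $\sigma\sqrt d$ (convex). For each 1-Lipschitz $\phi$, the estimator $\hat Z$ satisfies
$$\frac{|\phi(\hat Z)-\mathbb E\phi(\eta_\lambda(M+\sigma H))|}{\sqrt{dr}}\le u+C\sigma\begin{cases}\sqrt{dr^2/n}&\text{(nonconvex)},\\ dr^{3/2}/n&\text{(convex)},\end{cases}$$
except with probability $O(e^{-cd}+u^{-2}e^{-cdru^4}+e^{-(dr)^2u^4/n})$. They threshold singular values, which under their assumptions agrees with $\eta_\lambda$ except with exponentially small probability.

For the convex estimator they also remove the second term by changing the noise level. They leave open the parametric rate, the nonconvex estimator at $n\asymp dr$, weak signals, and overspecified rank.

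**Other work.**

- McRae [2] proves uniqueness and a benign landscape under restricted isometry when $\lambda$ is large. McRae and Zhang [3] prove order-optimal error bounds for all second-order critical points, for $k\ge r$ and $\lambda\ge0$. Stöger and Zhu [4] obtain sample size linear in $r$ for gradient descent. These results do not identify the law or exact loss of the estimator.
- Erba et al. [5] obtain exact asymptotics for the convex problem at $n\asymp d^2$.
- Girardin et al. [6] predict that rank-constrained minimizers are distributed as a thresholded noisy signal with effective parameters. They work with quadratic networks and power-law targets, and state that a proof is open. Theorem 1 proves a formula of this form for Gaussian measurements and low-rank targets.

To my knowledge, [1] is the best previous distributional theorem for the nonconvex estimator.

## 2. New results

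Let $\bar\lambda_j=\mathbb E\lambda_j(M+\sigma H)$. The first theorem assumes, for some $\gamma\in(0,1]$, that
$$\max(\bar\lambda_k,\lambda)\ge\bar\lambda_{k+1}+\gamma\sigma\sqrt d.\tag{Gap}$$
As shown in Section 6, each of the following implies (Gap).

1. $\lambda\ge(\sqrt2+\gamma)\sigma\sqrt d$, with no further condition on $M$.
2. $k=r$ and $\lambda_r(M)\ge3\sigma\sqrt d$, with $\gamma=1/6$.
3. $k=r\le c(\beta)d$ and $\lambda_r(M)\ge(1+\beta)\sigma\sqrt{d/2}$, for any $\beta>0$, with $\gamma=\gamma(\beta)$. This reaches the threshold at which an outlier eigenvalue first appears.

The matrix $H_0=\sum_i\varepsilon_iX_i/\|\varepsilon\|$ is exactly GOE.

**Theorem 1.** *There are $C,c>0$, depending only on $\gamma$ and $K$, such that the following holds under* (Gap) *when $n\ge Cdk$. The equations*
$$\tau^2=\sigma^2+\frac1n\mathbb E\|\eta_{\lambda/\zeta}(M+\tau H)-M\|_F^2,\qquad \zeta=1-\frac1{n\tau}\mathbb E\langle H,\eta_{\lambda/\zeta}(M+\tau H)\rangle\tag1$$
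*have a solution $(\tau,\zeta)\in[\sigma,2\sigma]\times[\frac12,1]$. Fix any such solution.*

*(a) With probability at least $1-Ce^{-cd}$, the set $\mathcal S_\lambda$ consists of one matrix $\hat Z$. If $\lambda\ge\bar\lambda_{k+1}+\gamma\sigma\sqrt d$, as in case 1, then $\hat Z$ is also the unique convex estimator.*

*(b) For every 1-Lipschitz $\phi$ and $t\ge1$, with probability at least $1-Ce^{-t^2}-Ce^{-cd}$,*
$$\frac{|\phi(\hat Z)-\phi(\eta_{\lambda/\zeta}(M+\tau H_0))|}{\sigma\sqrt{dk}}\le C\,\frac{t+\log d}{\sqrt n},\tag2$$
$$\frac{|\phi(\hat Z)-\mathbb E\phi(\eta_{\lambda/\zeta}(M+\tau H))|}{\sigma\sqrt{dk}}\le C\Big(\frac t{\sqrt{dk}}+\frac{\log d}{\sqrt n}\Big),\tag3$$
$$\frac{|\phi(\hat Z)-\mathbb E\phi(\eta_\lambda(M+\sigma H))|}{\sigma\sqrt{dk}}\le C\Big(\frac t{\sqrt{dk}}+\frac{dk}n\Big).\tag4$$

For $k=r$, bound (4) compares with [1] as follows.

| | [1] | Theorem 1 |
|---|---|---|
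| Sample size | $Cdr^2\le n\ll(dr)^2$ | $n\ge Cdr$ |
| Signal | $\lambda_1(M)\asymp\lambda_r(M)\asymp\sigma\sqrt{dr}$ | $\lambda_r(M)\ge3\sigma\sqrt d$; no condition if convex |
| Bias, nonconvex | $\sqrt{dr^2/n}$ | $dr/n$ |
| Bias, convex | $dr^{3/2}/n$ | $dr/n$ |
| Fluctuation | at best $(dr)^{-1/4}$ | $(dr)^{-1/2}$ |

The sample size has the order of the number of parameters. Corollary 3(c) shows that the bias $dr/n$ cannot be improved. The errors in (2) and (3) vanish even when $n/(dk)$ stays bounded.

The second theorem drops (Gap), so it covers weak signals and overspecified rank.

**Theorem 2.** *There are $C,c>0$, depending only on $K$, with the following property. For every $M\succeq0$ of rank at most $k$, every 1-Lipschitz $\phi$, and every $s$ with $(dk/n+k/d)^{1/8}\le s\le c$,*
$$\mathbb P\Big(\sup_{Z\in\mathcal S_\lambda}\frac{|\phi(Z)-\mathbb E\phi(\eta_\lambda(M+\sigma H))|}{\sigma\sqrt{dk}}>Cs\Big)\le Ce^{-cds^8}.$$

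In the regime $n\le d^2$ emphasized in [1], the term $k/d$ is at most $dk/n$. I do not claim that the exponent $1/8$ is optimal.

The two theorems determine when the nonconvex estimator wins. Fix $1\le r\le k$, $\omega_1\ge\dots\ge\omega_r>0$ and $a\ge0$. Let $d\to\infty$ with $\lambda_i(M)=\omega_i\sigma\sqrt{d/2}$ and $\lambda=a\sigma\sqrt{d/2}$. Put $\omega_i=0$ for $i>r$, $\bar\omega_i=\max(\omega_i,1)$, $z_i=(\bar\omega_i+1/\bar\omega_i-a)_+$, and
$$R_k(a)=\sum_{i\le k}\big[\omega_i^2+z_i^2-2z_i(\bar\omega_i-1/\bar\omega_i)\big].$$
Call $2\|Z-M\|_F^2/(\sigma^2d)$ the *loss* of $Z$. Limits below are in probability.

**Corollary 3.**

*(a) If $n/d\to\infty$, the loss tends to $R_k(a)$ uniformly over $\mathcal S_\lambda$. For $a>2$, the loss of the convex estimator tends to $R_r(a)$.*

*(b) Let $k_*=2\sum_{i\le r}(1-1/\omega_i)_+$ and $n/d\to\infty$. If $k<k_*$, the unregularized rank-$k$ estimator has smaller limiting loss than the convex estimator for every $a>2$. If $k>k_*$, the convex estimator has smaller limiting loss for all $a>2$ close enough to $2$.*

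*(c) Let $k=r$, $a=0$, $\omega_r>1$, and $n/d\to\alpha<\infty$ with $\alpha\ge\alpha_0(r,\omega_r)$. The loss tends to $2\alpha(q-1)$, where $q$ is the smaller root of*
$$2\alpha(q-1)=\sum_{i\le r}\big(2q+3q^2/\omega_i^2\big).$$
*This is at least $(1+r/\alpha)$ times the denoising loss $R_r(0)$.*

**Ideas used.** The proof of Theorem 1 uses Gaussian conditioning as in Bolthausen and Bayati–Montanari [7]; see Reeves [8] for a finite-sample version. It also uses Schechtman's increment argument [9]. Its main step is a single self-bounding inequality, which replaces the step-by-step tracking of a state evolution. The proof of Theorem 2 combines a delocalization argument in the spirit of Rudelson–Vershynin [10] with the net argument from Milman's proof of Dvoretzky's theorem.

## 3. Preliminaries

By scaling, take $\sigma=1$. Put
$$D=dk,\qquad\delta=\sqrt{D/n},\qquad\hat\sigma=\|\varepsilon\|/\sqrt n,$$
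so that $\mathcal X^*\varepsilon=\hat\sigma H_0$. In both theorems $\delta$ is below a small constant. In probability estimates we may assume that $d$ is large.

Let $\|A\|_{(k)}$ be the $\ell_2$ norm of the $k$ largest singular values of $A$. It is the maximum of $\langle A,B\rangle$ over $B$ of rank at most $k$ with $\|B\|_F\le1$. Hence
$$\|A\|\le\|A\|_{(k)}\le\min(\|A\|_F,\sqrt k\|A\|),\qquad|\langle A,B\rangle|\le\sqrt j\,\|A\|_{(k)}\|B\|_F\ \text{ if }\operatorname{rank}B\le jk.$$
Mirsky's inequality gives $\sum_{i\in J}(\lambda_i(A)-\lambda_i(A'))^2\le\|A-A'\|_{(k)}^2$ whenever $|J|\le k$.

We use Gaussian concentration and isoperimetry, and the following standard facts [11].

- **Gaussian matrices.** $\mathbb E\lambda_1(H)\le\sqrt{2d}$ and $\mathbb P(\|H\|>\sqrt{2d}+t)\le2e^{-t^2/2}$. An $m\times k$ standard Gaussian matrix, $m\ge k$, has least singular value at least $\sqrt m-\sqrt k-t$, except with probability $e^{-t^2/2}$.
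- **Pisier's inequality.** For a locally Lipschitz function $f$ of a standard Gaussian vector, $\|f-\mathbb Ef\|_{L^p}\le C\sqrt p\,\|\nabla f\|_{L^p}$ for $p\ge1$.
- **Rotations.** A 1-Lipschitz function of a Haar element of $SO(N)$, $N\ge3$, deviates from its mean by more than $t$ with probability at most $2e^{-cNt^2}$.
- **Restricted isometry.** With probability at least $1-2e^{-D}$,
$$\big|\|\mathcal XB\|^2-\|B\|_F^2\big|\le C_0\delta\|B\|_F^2\quad\text{for all }B\in\mathbb S\text{ of rank at most }7k.\tag{RIP}$$

By polarization, (RIP) implies
$$\|(\mathrm{Id}-b\mathcal X^*\mathcal X)B\|_{(k)}\le C\delta\|B\|_F\quad\text{if }\operatorname{rank}B\le6k\text{ and }|b-1|=O(\delta).\tag5$$

Let $\Pi(A)$ be the set of points nearest to $A$ among positive semidefinite matrices of rank at most $k$. Its elements are the matrices $\eta_0(A)$ obtained from all choices of ordered eigenbasis. For $0<g<1$, say that $A$ is *$g$-separated* if $\lambda_{k+1}(A)_+\le(1-g)\lambda_k(A)_+$.

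**Lemma 4.**

*(a) If $Z\in\Pi(M+A)$, then $\|Z-M\|_F\le3\|A\|_{(k)}$.*

*(b) If $A$ is $g$-separated, $Z\in\Pi(A)$ and $Z'\in\Pi(A')$, then $\|Z'-Z\|_F\le(3/g)\|A'-A\|_{(k)}$.*

*(c) Let $\psi:\mathbb R\to\mathbb R$ be nondecreasing and $L$-Lipschitz. If $\psi(A)$ and $\psi(A')$ have rank at most $2k$, then $\|\psi(A)-\psi(A')\|_F\le2L\|A-A'\|_{(k)}$.*

*Proof.* (a) Comparing $Z$ with $M$ gives $\|Z-M\|_F^2\le2\langle A,Z-M\rangle$, and $Z-M$ has rank at most $2k$.

(b) By separation, $Z\in\Pi\big(Z+(A-Z)/(1-g)\big)$. Comparing with $Z'$ gives $2\langle A-Z,Z'-Z\rangle\le(1-g)\|Z'-Z\|_F^2$. Since $Z'\in\Pi(A')$, we also have $\|Z'-Z\|_F^2\le2\langle A'-Z,Z'-Z\rangle$. Therefore $g\|Z'-Z\|_F^2\le2\langle A'-A,Z'-Z\rangle$, which gives the claim.

(c) Let $(a_i,v_i)$ and $(a_j',v_j')$ be the eigenpairs. Multiply
$$(\psi(a_i)-\psi(a'_j))^2\le L(\psi(a_i)-\psi(a'_j))(a_i-a'_j)$$
by $\langle v_i,v_j'\rangle^2$ and sum. This gives $\|\psi(A)-\psi(A')\|_F^2\le L\langle\psi(A)-\psi(A'),A-A'\rangle$. The matrix $\psi(A)-\psi(A')$ has rank at most $4k$. ∎

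The fixed-point property in the next lemma is a version of a result of Ha, Liu and Barber [12].

**Lemma 5.** *Assume* (RIP) *and let $\rho=1/(1+C_0\delta)$. Then $\mathcal S_\lambda\ne\emptyset$, and every $Z\in\mathcal S_\lambda$ satisfies $Z\in\Pi(Z-\rho\nabla\mathcal L(Z))$.*

*If also $\|H_0\|\le2\sqrt d$ and $|\hat\sigma-1|\le\delta$, then $Z\in\Pi(Y'-\lambda I)$ for some $Y'$ with $\|Y'-M-H_0\|_{(k)}\le C\delta\sqrt D$.*

*Proof.* By (RIP) the factorized objective is coercive, so it has a minimizer.

Let $Z=UU^\top\in\mathcal S_\lambda$ and $G=-\nabla\mathcal L(Z)$. Criticality means that
$$GU=0,\qquad2\langle G,VV^\top\rangle\le\|\mathcal X(UV^\top+VU^\top)\|^2\quad\text{for all }V.$$
If $\lambda_1(G)>0$, a top unit eigenvector $v$ of $G$ is orthogonal to the range of $U$. Take $V=vz^\top$, where $z$ is a unit vector with $\|Uz\|^2=\lambda_k(Z)$. Then (RIP) gives $\rho\lambda_1(G)\le\lambda_k(Z)$. This inequality is trivial if $\lambda_1(G)\le0$. Together with $GZ=0$, it gives $Z\in\Pi(Z+\rho G)$.

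Next,
$$Z+\rho G=M+\rho(\hat\sigma H_0-\lambda I)+(\mathrm{Id}-\rho\mathcal X^*\mathcal X)(Z-M).$$
Lemma 4(a) and (5) give $\|Z-M\|_F\le C\sqrt D+C\delta\|Z-M\|_F$, so $\|Z-M\|_F\le C\sqrt D$. The same display shows that $Y'=Z+\rho G+\lambda I$ has the required property. ∎

## 4. Proof of Theorem 1

### Step 1. The effective parameters

On $[1,2]\times[\frac12,1]$, Lemma 4(a) gives $\|\eta_{\lambda/\zeta}(M+\tau H)-M\|_F\le C\sqrt k(\sqrt d+\|H\|)$. So both expectations in (1) are at most $CD$. They are continuous in $(\tau,\zeta)$ by dominated convergence, since $M+\tau H$ almost surely has simple spectrum.

The second expectation is nonnegative. Indeed, nearest-point maps are monotone, so $\langle H,\eta_{\lambda/\zeta}(M+\tau H)-\eta_{\lambda/\zeta}(M)\rangle\ge0$.

Brouwer's theorem now gives a solution in the box. With $\lambda'=\lambda/\zeta\ge\lambda$, every solution in the box satisfies
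$$(\tau-1)+(1-\zeta)\le C\delta^2,\qquad\lambda'-\lambda\le C\delta^2\sqrt d.\tag6$$

### Step 2. A Lipschitz, low-rank extension of the denoiser

Put $\mu=\bar\lambda_{k+1}+\gamma\sqrt d/4$ and $L=1+4/\gamma$. By Weyl's inequality $\bar\lambda_{k+1}\le\sqrt{2d}$, so $\mu\le2\sqrt d$. Define
$$\psi(x)=\min\{(x-\lambda')_+,L(x-\mu)_+\},\qquad h(Y)=\frac1k\sum_{k<i\le\min(2k,d)}(\lambda_i(Y)-\mu)_+,$$
$$\tilde\eta(Y)=\psi\big(Y-h(Y)I\big),\qquad F(X)=\tilde\eta(M+X)-M.$$

If $2k\le d$, then $\lambda_{2k}(Y)-h(Y)\le\mu$. So $\tilde\eta(Y)$ always has rank at most $2k$. Mirsky's inequality gives $\sqrt k\,|h(Y)-h(Y')|\le\|Y-Y'\|_{(k)}$. By Lemma 4(c),
$$\operatorname{rank}F(X)\le3k,\qquad\|F(X)-F(X')\|_F\le4L\|X-X'\|_{(k)}.\tag7$$

Call $Y$ *regular* if $|\lambda_j(Y)-\bar\lambda_j|\le\gamma\sqrt d/4$ for $j=k,k+1$. We claim that
$$Y\text{ regular}\ \Longrightarrow\ \tilde\eta(Y)=\eta_{\lambda'}(Y)\ \text{ and }\ Y-\lambda'I\text{ is }(1/L)\text{-separated}.\tag8$$

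Indeed, $\lambda_{k+1}(Y)\le\mu$, so $h(Y)=0$. If $\lambda'\ge\mu$, both claims are immediate. Otherwise (Gap) gives $\lambda_k(Y)\ge\mu+\gamma\sqrt d/2$. For $x\ge\lambda_k(Y)$ we then have
$$x-\lambda'\le x-\mu+2\sqrt d\le L(x-\mu).$$
This gives the first claim. At $x=\lambda_k(Y)$ it gives $\mu-\lambda'\le(1-1/L)(\lambda_k(Y)-\lambda')$, which implies the second.

By eigenvalue concentration, with probability at least $1-Ce^{-cd}$,
$$\|H_0\|\le2\sqrt d,\quad\text{and}\quad M+X\text{ is regular whenever }\|X-H_0\|\le\gamma\sqrt d/8.\tag9$$
By (6), this covers $X=\tau H_0$. Applying Lemma 4(a) at one such point and then (7) gives $\|F(X)\|_F\le C\sqrt k(\sqrt d+\|X\|)$ for all $X$. Cauchy–Schwarz and (1) now give
$$\big|\mathbb E\|F(\tau H)\|_F^2-n(\tau^2-1)\big|+\big|\tau^{-1}\mathbb E\langle H,F(\tau H)\rangle-n(1-\zeta)\big|\le CDe^{-cd}\le C.\tag{10}$$

### Step 3. A contraction

Define
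$$\Gamma(w)=w+\zeta^{-1}\mathcal X^*(\varepsilon-\mathcal Xw),\qquad w^0=0,\qquad w^{j+1}=F(\Gamma(w^j)).$$
Assume (RIP), (9) and $\hat\sigma\le2$. By (5)–(7), $F\circ\Gamma$ is a contraction on the matrices of rank at most $3k$, with factor $C\delta\le1/2$. Let $\hat w$ be its fixed point. Note that $\|w^1\|_F\le C\sqrt D$.

Put $T=\lceil\log_2d\rceil$, $v=w^T$ and $z=\Gamma(v)$. Since $2^T\ge\sqrt D$,
$$\|v\|_F\le C\sqrt D,\qquad\|v-\hat w\|_F+\|v-F(z)\|_F+\|z-\Gamma(\hat w)\|_{(k)}\le C\delta.\tag{11}$$

### Step 4. Gaussian conditioning

It suffices to treat $1\le t\le\sqrt d$. Put $\ell=t+\log d\le2\sqrt d$. The iterates $w^j$ are defined on the whole probability space, and the next lemma does not condition on any good event.

**Lemma 6.** *On an enlarged probability space there are orthonormal $a_0,\dots,a_T\in\mathbb R^n$, orthonormal $b_1,\dots,b_T\in\mathbb S$, and matrices $H_1,\dots,H_T$ such that:*

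1. *$H_0,\dots,H_T$ are independent GOE matrices.*
2. *$a_0=\varepsilon/\|\varepsilon\|$, $v\in\operatorname{span}(b_j)$ and $\mathcal Xv\in\operatorname{span}(a_j)$.*
3. *$\mathcal X^*a_j=b_j+(H_j+E_j)/\sqrt n$, where $b_0=E_0=0$.*
4. *With probability at least $1-Ce^{-t^2}$, $\|\sum_j\theta_jE_j\|_F\le C\ell\|\theta\|$ for all $\theta\in\mathbb R^{T+1}$.*

*Proof.* Let $H_1',\dots,H_T'$ be auxiliary independent GOE matrices. We construct $a_j$ and $b_j$ inductively. Let $Q_j$ and $P_j$ be the projections onto $\operatorname{span}(a_0,\dots,a_j)$ and $\operatorname{span}(b_1,\dots,b_j)$. Let $\mathcal F_j$ be generated by $\varepsilon$ and by $a_i,b_i,\mathcal X^*a_i,\mathcal Xb_i,H_i'$ for $i\le j$.

The induction hypothesis has two parts. First, $w^{j+1}$ is $\mathcal F_j$-measurable. Second, given $\mathcal F_j$, the operator $A_j=\sqrt n\,Q_j^\perp\mathcal XP_j^\perp$ is a standard Gaussian matrix between the ranges of $P_j^\perp$ and $Q_j^\perp$. Both hold for $j=0$.

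Given $\mathcal F_{j-1}$, choose measurably a unit $b_j\perp b_1,\dots,b_{j-1}$ with $w^j\in\operatorname{span}(b_1,\dots,b_j)$. Set
$$\chi_j=\|A_{j-1}b_j\|,\qquad a_j=A_{j-1}b_j/\chi_j,\qquad H_j=P_j^\perp A_{j-1}^*a_j+P_jH_j'.$$
Conditionally on $\mathcal F_{j-1}$, the column $A_{j-1}b_j$ is independent of $A_{j-1}P_j^\perp$. Given this column too, $P_j^\perp A_{j-1}^*a_j$ and $A_j$ are independent and standard Gaussian on their spaces.

Hence $H_j$ is GOE and independent of $\mathcal F_{j-1}$, and $A_j$ is standard Gaussian given $\mathcal F_j$. Also $\varepsilon-\mathcal Xw^j$ is an $\mathcal F_j$-measurable vector in the range of $Q_j$, so $w^{j+1}$ is $\mathcal F_j$-measurable. This completes the induction and proves 1 and 2.

For $i<j$, the vector $\mathcal Xb_i$ lies in the range of $Q_i$ and is orthogonal to $a_j$. Therefore $\sqrt n\,\mathcal X^*a_j=\chi_jb_j+P_j^\perp H_j$. This is 3, with
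$$E_j=(\chi_j-\sqrt n)b_j-P_jH_j.$$
Here $\chi_j^2$ is chi-squared with $n-j$ degrees of freedom, and $\sum_j\|P_jH_j\|_F^2$ is chi-squared with $T(T+1)/2$ degrees of freedom. Gaussian concentration gives 4. ∎

Define linear maps from $\mathbb R^{T+1}$ to $\mathbb S$ by
$$\mathbf H\theta=\sum_j\theta_jH_j,\qquad\mathbf B\theta=\sum_j\theta_jb_j,\qquad\mathbf E\theta=\sum_j\theta_jE_j.$$
Let $e_0$ be the coordinate vector with $\mathbf He_0=H_0$.

**Lemma 7.** *Fix a constant $C_1$. With probability at least $1-Ce^{-t^2}$, all $\vartheta$ with $\|\vartheta\|=\tau$ satisfy*
$$\|\mathbf H\vartheta\|\le16\sqrt d,\tag{12}$$
$$\big|\|F(\mathbf H\vartheta)\|_F^2-n(\tau^2-1)\big|+\|\mathbf H^*F(\mathbf H\vartheta)-n(1-\zeta)\vartheta\|\le C\ell\sqrt D,\tag{13}$$
$$|\phi(M+F(\mathbf H\vartheta))-\phi(M+F(\tau H_0))|\le C\delta\ell\quad\text{if }\|\vartheta-\tau e_0\|\le C_1\delta.\tag{14}$$

*Proof.* For (12), use a $\frac12$-net of the unit sphere of size $5^{T+1}$, and $\mathbb P(\|H\|>4\sqrt d)\le2e^{-3d}$.

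For (13), fix $\vartheta$ and a unit vector $u$, and consider
$$f_1=\|F(\mathbf H\vartheta)\|_F^2,\qquad f_2=\langle\mathbf Hu,F(\mathbf H\vartheta)\rangle .$$
The matrix $\mathbf Hu-\tau^{-2}\langle u,\vartheta\rangle\mathbf H\vartheta$ is centered and independent of $\mathbf H\vartheta$. So by (10), the means of $f_1$ and $f_2$ are within $C$ of $n(\tau^2-1)$ and $n(1-\zeta)\langle u,\vartheta\rangle$.

By (7), their gradients in $(H_0,\dots,H_T)$ have norm at most $C\sqrt k(\sqrt d+\|\mathbf Hu\|+\|\mathbf H\vartheta\|)$. For $p=C'\ell^2=O(d)$, this bound has $L^p$ norm at most $C\sqrt D$. Pisier's and Markov's inequalities give $|f_i-\mathbb Ef_i|\le C\ell\sqrt D$, except with probability $e^{-C'\ell^2}$.

Take $C'$ large and use a union bound over a $1/d$-net of pairs $(\vartheta,u)$, of size $e^{C\log^2d}$. Under (12), both functions are $CD$-Lipschitz in $(\vartheta,u)$. The discretization error is $CD/d\le C\sqrt D$. This proves (13).

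For (14), the vectors $\vartheta\pm\tau e_0$ are orthogonal, so $G_\pm=\mathbf H(\vartheta\pm\tau e_0)/2$ are independent. The difference in (14) is
$$\phi(M+F(G_++G_-))-\phi(M+F(G_+-G_-)).$$
Given $G_+$, this is an odd, $C$-Lipschitz function of $G_-$, and $G_-$ is a GOE matrix times a scalar of size at most $C_1\delta$. So its absolute value exceeds $C\delta\ell$ with probability at most $2e^{-C'\ell^2}$.

Use a $(\delta/d)$-net of the spherical cap, again of size $e^{C\log^2d}$. Under (12), the discretization error is $C\sqrt D\,\delta/d\le C\delta$. ∎

### Step 5. The self-bounding inequality

Work on the intersection of (RIP), (9), the events of Lemmas 6 and 7, and $\{|\hat\sigma-1|\le C\ell/\sqrt n\}$. It has probability at least $1-Ce^{-t^2}-Ce^{-cd}$. By (12), $\|\mathbf H^*B\|\le C\sqrt D\|B\|_F$ whenever $\operatorname{rank}B\le6k$.

Define $\theta,\xi\in\mathbb R^{T+1}$ by
$$\varepsilon-\mathcal Xv=\zeta\sqrt n\sum_j\theta_ja_j,\qquad\xi=\tfrac1n(\mathbf H+\mathbf E)^*v-(1-\zeta)\theta.$$
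Taking inner products with the $a_j$ gives
$$\zeta\theta=\hat\sigma e_0-\frac{\mathbf B^*v}{\sqrt n}-\frac{(\mathbf H+\mathbf E)^*v}n,\qquad\text{equivalently}\qquad\theta+\xi=\hat\sigma e_0-\frac{\mathbf B^*v}{\sqrt n}.\tag{15}$$

By the definition of $\Gamma$, we have $z=v+\sqrt n\,\mathbf B\theta+(\mathbf H+\mathbf E)\theta$. Also $\mathbf B\mathbf B^*v=v$ and $\mathbf Be_0=\mathbf Ee_0=0$. So (15) yields two exact identities:
$$z=\mathbf H\theta+\mathbf E(\theta-e_0)-\sqrt n\,\mathbf B\xi,\qquad\|\theta+\xi\|^2=\hat\sigma^2+\|v\|_F^2/n.\tag{16}$$

The first form of (15), with (6), (11) and (12), gives $\|\theta-e_0\|\le C\delta$. Put $\vartheta=\tau\theta/\|\theta\|$. Then $\|\vartheta-\tau e_0\|\le C_1\delta$ for a constant $C_1$ obtained without using (14). This is the constant we use in Lemma 7.

Set
$$\nu=\|\theta-\vartheta\|=\big|\|\theta\|-\tau\big|,\qquad\Delta=\|z-\mathbf H\vartheta\|_{(k)}+\sqrt D\,\nu.$$
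By (7) and (11),
$$\|v-F(\mathbf H\vartheta)\|_F\le C(\delta+\Delta).\tag{17}$$
Now decompose
$$n\xi=\mathbf E^*v+\mathbf H^*\big(v-F(\mathbf H\vartheta)\big)+\big[\mathbf H^*F(\mathbf H\vartheta)-n(1-\zeta)\vartheta\big]+n(1-\zeta)(\vartheta-\theta).$$
The four terms have norms at most $C\ell\sqrt D$, $C\sqrt D(\delta+\Delta)$, $C\ell\sqrt D$ and $CD\nu$. Therefore
$$\sqrt n\|\xi\|\le C\delta(\ell+\Delta).$$

Both $v$ and $F(\mathbf H\vartheta)$ have Frobenius norm at most $C\sqrt D$. So the second identity in (16), with (13) and (17), gives
$$\nu\le\|\xi\|+\big|\hat\sigma^2+\|v\|_F^2/n-\tau^2\big|\le\|\xi\|+\frac{C\ell}{\sqrt n}+\frac{C\sqrt D(\ell+\Delta)}n.$$
Hence $\sqrt D\,\nu\le C\delta(\ell+\Delta)$. The first identity in (16) gives
$$\|z-\mathbf H\vartheta\|_{(k)}\le C\sqrt D\,\nu+C\ell\delta+\sqrt n\|\xi\|.$$
Together these show $\Delta\le C\delta(\ell+\Delta)$. As $\delta$ is small, $\Delta\le C\delta\ell$.

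With (11), (12) and (17), we conclude that
$$\|\hat w-F(\mathbf H\vartheta)\|_F\le C\delta\ell,\qquad\|\Gamma(\hat w)-H_0\|\le C\delta\ell+\|\mathbf H(\vartheta-e_0)\|\le C\delta\sqrt d.\tag{18}$$
Restricted isometry alone would give only $C\delta\sqrt{dk}$ in the second bound. This saving of $\sqrt k$ is what allows $n\asymp dk$.

### Step 6. Identifying the estimator

Put $\hat Z=M+\hat w$ and
$$\hat A=M+\Gamma(\hat w)-\lambda'I=\hat Z-\zeta^{-1}\nabla\mathcal L(\hat Z).$$
By (9) and (18), $M+\Gamma(\hat w)$ is regular. By (8), $\hat A$ is $(1/L)$-separated and $\hat Z\in\Pi(\hat A)$.

The matrix $\hat Z-\rho\nabla\mathcal L(\hat Z)=\hat Z+\rho\zeta(\hat A-\hat Z)$ has both properties too, because it only multiplies the discarded eigenvalues by $\rho\zeta\in(0,1]$. For any $Z\in\mathcal S_\lambda$, Lemmas 5 and 4(b) give
$$\|Z-\hat Z\|_F\le3L\|(\mathrm{Id}-\rho\mathcal X^*\mathcal X)(Z-\hat Z)\|_{(k)}\le C\delta\|Z-\hat Z\|_F.$$
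Thus $\mathcal S_\lambda=\{\hat Z\}$.

Suppose $\lambda\ge\bar\lambda_{k+1}+\gamma\sqrt d$. Then $\lambda_{k+1}(\hat A)<0$. So $\hat Z=\hat A_+$, and $\nabla\mathcal L(\hat Z)=\zeta\hat A_-$ has kernel of dimension at most $k$. For $Z\succeq0$,
$$\mathcal L(Z)-\mathcal L(\hat Z)=\zeta\langle\hat A_-,Z\rangle+\tfrac12\|\mathcal X(Z-\hat Z)\|^2\ge0.$$
Equality forces $\operatorname{rank}Z\le k$, and then $Z=\hat Z$ by (RIP). Taking $t=\sqrt d$ proves (a).

Bound (2) follows from (18), (14) and (8).

For (3), apply Gaussian concentration to the $C$-Lipschitz function $H_0\mapsto\phi(M+F(\tau H_0))$. Its mean differs from $\mathbb E\phi(\eta_{\lambda'}(M+\tau H))$ by at most $C\sqrt De^{-cd}\le C$.

For (4), use Lemma 4(b) and (6) when $M+\tau H$ is regular, and Lemma 4(a) otherwise. This gives
$$\mathbb E\|\eta_{\lambda'}(M+\tau H)-\eta_\lambda(M+H)\|_F\le C(\delta^2\sqrt D+1).$$
Finally, $\delta\log d\le C\delta D^{1/4}\le C(1+\delta^2\sqrt D)$, so (3) implies (4). ∎

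## 5. Proof of Theorem 2

Without a gap, a small perturbation can change the leading eigenvectors completely. We show that the change is nearly a rotation fixing $M$, and that a given Lipschitz function is unlikely to detect it.

Divide all matrices, and $\lambda$, by $\sqrt{d/2}$. Write $W=\sqrt{2/d}\,H_0$ and $Y=M+W$. Define
$$\mathcal A_\kappa(Y)=\bigcup\big\{\Pi(Y'):\|Y'-Y\|_{(k)}\le\kappa\sqrt k\big\}.$$

**Proposition 8.** *There are universal $C,c>0$ such that, for $C\sqrt{k/d}\le\kappa\le c$ and every 1-Lipschitz $\phi$,*
$$\mathbb P\Big(\sup_{Z\in\mathcal A_\kappa(Y)}|\phi(Z)-\mathbb E\phi(\eta_0(Y))|>C\kappa^{1/4}\sqrt k\Big)\le Ce^{-c\kappa^2d}.$$

This implies Theorem 2. Take $\kappa=C's^4$ with $C'$ large. By Lemma 5, with probability at least $1-Ce^{-cd}$, every element of $\mathcal S_\lambda$ equals $(Z-\lambda I)_+$ for some $Z\in\mathcal A_\kappa(Y)$. Apply the proposition to the 1-Lipschitz function $Z\mapsto\phi((Z-\lambda I)_+)$.

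In the proof of the proposition, *likely* means with probability at least $1-Ce^{-c\kappa^2d}$. A *minor* is a matrix distributed as a principal submatrix of $W$. Put $m=\lfloor\kappa^{3/2}d/100\rfloor$. The assumption on $\kappa$ ensures $m\ge4k$.

### Step 1. The spectral edge

**Lemma 9.** *Let $W'$ be a minor of dimension $N$.*

*(a) If $N\ge d-2k$, then likely $\|W'\|\le2+\kappa$ and $\lambda_m(W')\ge2-\kappa$.*

*(b) If $N\ge d-k$ and $P$ is a fixed rank-$k$ projection, then likely*
$$\|Px\|\le C\kappa^{-3/4}\big(\|P^\perp(W'-2I)x\|+\kappa\|x\|\big)\quad\text{for all }x.$$

*Proof.* (a) The norm bound is in Section 3. For the second bound we use the tridiagonal model [13]. The spectrum of $\sqrt d\,W'$ has the same law as that of a symmetric tridiagonal matrix with independent entries. The diagonal entries are $N(0,2)$, and the $i$th off-diagonal entry is a chi variable with $N-i$ degrees of freedom.

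Let $b=\lceil10\kappa^{-1/2}\rceil$. For $0\le j<m$, take the unit vector whose coordinate $jb+i$ is $\sqrt{2/b}\,\sin(\pi i/b)$ for $0<i<b$, and whose other coordinates vanish. The supports are separated by zeros, so the tridiagonal quadratic form is diagonal on this orthonormal family.

Since $2k+1+mb\le\kappa d/8$, every chi variable involved has mean at least $\sqrt d(1-\kappa/8)$. After division by $\sqrt d$, each Rayleigh quotient therefore has mean at least
$$2(1-\kappa/8)\cos(\pi/b)\ge2-\kappa/2 .$$
Each is a $C/\sqrt{db}$-Lipschitz function of standard Gaussian variables. So all $m$ quotients are at least $2-\kappa$, except with probability $me^{-cdb\kappa^2}\le Ce^{-cm}$. The min–max principle finishes (a).

(b) The compression $W''$ of $W'$ to the range of $P^\perp$ is a minor, independent of $P^\perp W'P$. Let $J$ project onto its top $m$ eigenvectors. By (a), likely $\|J(W''-2I)\|\le\kappa$.

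Given $W''$, the block $JW'P$ is an $m\times k$ matrix of independent $N(0,1/d)$ entries. Its least singular value is likely at least $\frac14\sqrt{m/d}\ge c\kappa^{3/4}$. Now use
$$JW'Px=J(W'-2I)x-J(W''-2I)P^\perp x.\qquad∎$$

Fix a rank-$k$ projection $P_1$ with $P_1M=M$. Let
$$\mathbb G=\{Q\in SO(d):QP_1=P_1\}\cong SO(d-k).$$
Put $A=Y-2I$ and $p=\lceil2\kappa^{3/4}d\rceil\ge k$. Call $Y$ *good* if
$$\|W\|\le3,\qquad\lambda_k(A)\ge-\kappa,\qquad\lambda_{k+1}(A)\le\kappa,\qquad\lambda_{p+1}(A)\le-\kappa^{3/4},\tag{19}$$
$$\|P_1x\|+\|Mx\|\le C\kappa^{-3/4}(\|Ax\|+\kappa\|x\|)\quad\text{for all }x.\tag{20}$$
Goodness and the law of $Y$ are both invariant under conjugation by $\mathbb G$. We check that $Y$ is likely good.

The first three bounds in (19) follow from Lemma 9(a) and Weyl's inequality. For the fourth, compress $Y$ to a fixed $(d-p)$-dimensional subspace of $\ker M$. The top eigenvalue of this minor is at least $\lambda_{p+1}(Y)$, and its mean is at most $2\sqrt{1-p/d}\le2-2\kappa^{3/4}$. Gaussian concentration applies.

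For (20), Lemma 9(b) bounds $\|P_1x\|$, because $P_1^\perp(W-2I)=P_1^\perp A$. Let $P_2$ project onto the range of $P_1^\perp WP_1$, which almost surely has dimension $k$. Put $P_3=I-P_1-P_2$, so that $P_3WP_1=0$.

Condition on $WP_1$. Apply Lemma 9(b) to the compression of $W$ to the range of $P_1^\perp$, with the projection $P_2$. Since $P_3(W-2I)P_1^\perp=P_3A$, this gives the same bound for $\|P_2x\|$. Finally,
$$Mx=P_1Ax-P_1(W-2I)(P_1+P_2)x,$$
which bounds $\|Mx\|$ with no dependence on $\|M\|$.

### Step 2. Structure of the perturbed denoisers

**Lemma 10.** *Let $Y$ be good and $Z\in\Pi(Y)$.*

*(a) Every $Z'\in\mathcal A_\kappa(Y)$ is within Frobenius distance $C\kappa^{1/4}\sqrt k$ of $QZQ^\top$ for some $Q\in\mathbb G$.*

*(b) $\mathcal A_\kappa(Y)$ is covered by at most $\exp(C\kappa^{1/2}dk)$ Frobenius balls of radius $C\kappa^{1/4}\sqrt k$, whose centers $X$ satisfy $\|X-M\|\le C$.*

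*Proof.* Let $Z'\in\Pi(Y')$ with $\|Y'-Y\|_{(k)}\le\kappa\sqrt k$. Let $P$ and $P'$ project onto the top $k$ eigenvectors defining $Z$ and $Z'$. Put $S=AP$ and $N=A-S$. Define $A',S',N'$ likewise from $Y'$. By (19),
$$Z=S+2P,\qquad\|S-M\|=\|W-2I-N\|\le C.$$

By (19) and Mirsky's inequality, each of $S_-,N_+,S'_-,N'_+$ has $\|\cdot\|_{(k)}$-norm at most $2\kappa\sqrt k$. For $S_-$ and $S_-'$, which have rank at most $k$, this is also the Frobenius norm.

It follows that $S_+-N_-$ and $S_+'-N_-'$ differ by at most $C\kappa\sqrt k$ in $\|\cdot\|_{(k)}$. Their positive parts are $S_+$ and $S'_+$. Lemma 4(c) gives $\|S_+-S_+'\|_F\le C\kappa\sqrt k$, and hence $\|S-S'\|_F\le C\kappa\sqrt k$.

We also have $\|Z'-S'-2P'\|_F\le\|S'_-\|_F$ and $A(P'-P)=(A-A')P'+S'-S$. Therefore
$$\|Z'-S-2P'\|_F+\|A(P'-P)\|_F\le C\kappa\sqrt k.\tag{21}$$
Applying (20) to the columns of $P'-P$ gives
$$\|P_1(P'-P)\|_F+\|M(P'-P)\|_F\le C\kappa^{1/4}\sqrt k.\tag{22}$$

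(a) Let $R$ rotate the range of $P$ onto that of $P'$ through their principal angles, acting as the identity elsewhere. Since $2-2\cos x\le2\sin^2x$ on $[0,\pi/2]$, we have $2I-R-R^\top\preceq2(P'-P)^2$. For symmetric $B$, this implies
$$\|B(R-I)\|_F=\|(R-I)B\|_F\le\sqrt2\|B(P'-P)\|_F,\qquad\|RBR^\top-B\|_F\le3\|B(P'-P)\|_F.$$
Take $B=S=PA$, $B=M$ and $B=P_1$. By (21) and (22),
$$\|Z'-RZR^\top\|_F+\|RMR^\top-M\|_F+\|R-\tilde R\|_F\le C\kappa^{1/4}\sqrt k,$$
where $\tilde R=P_1+P_1^\perp RP_1^\perp$. For the last term we used $R-\tilde R=P_1(R-I)+P_1^\perp(R-I)P_1$.

Let $Q$ be a block-diagonal orthogonal polar factor of $\tilde R$. Then $QP_1=P_1$. Since $Q$ is an orthogonal matrix nearest to $\tilde R$, we have $\|Q-R\|_F\le2\|R-\tilde R\|_F$. Therefore
$$\|RZR^\top-QZQ^\top\|_F\le\|RMR^\top-M\|_F+2\|Z-M\|\,\|R-Q\|_F\le C\kappa^{1/4}\sqrt k.$$
If $\det Q=-1$, multiply $Q$ on the right by the reflection along a unit vector in $\ker P_1\cap\ker Z$. Such a vector exists because $2k<d$, and $QZQ^\top$ is unchanged.

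(b) Let $J\succeq P$ project onto the top $p$ eigenvectors of $Y$. By (19) and (21),
$$\|J^\perp P'\|_F=\|J^\perp(P'-P)\|_F\le\kappa^{-3/4}\|A(P'-P)\|_F\le C\kappa^{1/4}\sqrt k.$$
So $Z'$ is within $C\kappa^{1/4}\sqrt k$ of $S+2JP'J$. We can write $JP'J=VV^\top$ with $V\in\mathbb R^{d\times k}$, $JV=V$ and $\|V\|\le1$.

These matrices $V$ form the unit ball of a $pk$-dimensional normed space. That ball has a $\kappa^{1/4}$-net in operator norm of size at most $(3\kappa^{-1/4})^{pk}\le\exp(C\kappa^{1/2}dk)$. Take the centers $S+2VV^\top$ with $V$ in this net. ∎

### Step 3. Proof of Proposition 8

Let $Q$ be Haar distributed on $\mathbb G$, and put $\bar\phi(X)=\mathbb E_Q\phi(QXQ^\top)$. This function is 1-Lipschitz and invariant under $\mathbb G$.

Fix a good $Y$. For each center $X$ in Lemma 10(b), the function
$$Q\mapsto\phi(QXQ^\top)=\phi\big(M+Q(X-M)Q^\top\big)$$
is $C$-Lipschitz. Use concentration on $SO(d-k)$ and a union bound over the centers. With $Q$-probability at least $1-2e^{-\kappa^{1/2}dk}$,
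$$|\phi(QZQ^\top)-\bar\phi(Z)|\le C\kappa^{1/4}\sqrt k\quad\text{for all }Z\in\mathcal A_\kappa(Y).$$
Now $\mathcal A_\kappa(QYQ^\top)=Q\mathcal A_\kappa(Y)Q^\top$, and $QYQ^\top$ has the law of $Y$. So it is likely that
$$\sup_{Z\in\mathcal A_\kappa(Y)}|\phi(Z)-\bar\phi(Z)|\le C\kappa^{1/4}\sqrt k.\tag{23}$$

Let $\mathfrak m$ be a median of $\bar\phi(\eta_0(Y))$. It does not depend on $\kappa$. By Gaussian isoperimetry, $Y$ is likely at Frobenius distance less than $\kappa\sqrt k$ from each of the sets $\{\bar\phi\circ\eta_0\le\mathfrak m\}$ and $\{\bar\phi\circ\eta_0\ge\mathfrak m\}$. In that case $\bar\phi$ takes values on both sides of $\mathfrak m$ on $\mathcal A_\kappa(Y)$.

By Lemma 10(a), the oscillation of $\bar\phi$ on $\mathcal A_\kappa(Y)$ is at most $C\kappa^{1/4}\sqrt k$ when $Y$ is good. With (23), it is therefore likely that
$$\sup_{Z\in\mathcal A_\kappa(Y)}|\phi(Z)-\mathfrak m|\le C\kappa^{1/4}\sqrt k.\tag{24}$$

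It remains to replace $\mathfrak m$ by the mean. Let $\Xi=|\phi(\eta_0(Y))-\mathfrak m|/\sqrt k$. Applying (24) with $u$ in place of $\kappa$ gives $\mathbb P(\Xi>Cu^{1/4})\le Ce^{-cu^2d}$ for $\kappa\le u\le c$. Also $\Xi\le C+3\|W\|$, by Lemma 4(a) and $\bar\phi(M)=\phi(M)$. Integrating the tail gives
$$\mathbb E\,\Xi\le C(\kappa^{1/4}+d^{-1/8})\le C\kappa^{1/4}.$$
This proves Proposition 8 and Theorem 2. ∎

## 6. The gap condition and the loss formulas

### Sufficient conditions for (Gap)

With $\sigma=1$, Weyl's inequality gives $\bar\lambda_{k+1}\le\sqrt{2d}$ and $\bar\lambda_k\ge\lambda_k(M)-\sqrt{2d}$. This proves cases 1 and 2.

For case 3, use the units of Section 5 and put $\omega=1+\beta$. Then $M\succeq\omega P_1$. Fix $x\in(2,\omega+1/\omega)$ and let $g=(x-\sqrt{x^2-4})/2$, so that $\omega-x+g>0$.

Write $W$ in blocks according to $P_1$ and $P_1^\perp$. Along any sequence with $r/d\to0$, we have in probability
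$$\|W_{11}\|\to0,\qquad\|W_{22}\|\le2+o(1),\qquad\|W_{12}(xI-W_{22})^{-1}W_{21}-gI\|\to0.$$
For the last limit, the semicircle law gives $d^{-1}\operatorname{tr}(xI-W_{22})^{-1}\to g$. Then apply Bernstein's inequality, conditionally on $W_{22}$, over a $\frac14$-net of the unit sphere of $\mathbb R^r$ of size $9^r$.

So, with probability tending to one, the Schur complement
$$(\omega-x)I+W_{11}+W_{12}(xI-W_{22})^{-1}W_{21}$$
of $\omega P_1+W-xI$ is positive definite. This forces $\lambda_r(Y)>x$. By concentration, $\mathbb E\lambda_r(Y)\ge x-o(1)$, while $\mathbb E\lambda_{r+1}(Y)\le2$. Hence (Gap) holds once $r/d$ is small enough in terms of $\beta$.

### Proof of Corollary 3

Keep the units of Section 5. By Benaych-Georges and Nadakuditi [14], $\lambda_i(Y)\to\bar\omega_i+1/\bar\omega_i$ for each fixed $i$, and $v_i^\top Mv_i\to\omega_i-1/\omega_i$ when $\omega_i>1$. When $\omega_i\le1$, (20) with arbitrarily small fixed $\kappa$ gives $v_i^\top Mv_i\to0$.

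Expanding the square gives $\|\eta_a(Y)-M\|_F^2\to R_k(a)$. This is the usual denoising calculation; compare Gavish and Donoho [15]. Lemma 4(a) gives uniform integrability.

(a) Apply Theorem 2 with $\phi=\|\cdot-M\|_F$ and $s\to0$ slowly. For $a>2$, Theorem 1(a) with $k=r$ identifies the convex estimator with the element of $\mathcal S_\lambda$.

(b) For $a\ge2$, each $z_i$ is nonincreasing in $a$ and at most $\bar\omega_i-1/\bar\omega_i$. So $R_r$ is continuous and nondecreasing on $[2,\infty)$. The claim follows from
$$R_k(0)-R_r(2)=4(k-r)+\sum_{i\le r}(8/\bar\omega_i-4)=4(k-k_*).$$

(c) Theorem 1 applies by case 3. Take a subsequence along which $\tau^2\to q$. By (6), $q\le1+Cr/\alpha$, so $\omega_r/\sqrt q>1$ when $\alpha$ is large.

By Lemma 4(b), (8) and (9), replacing $\tau$ by $\sqrt q$ does not change the limiting denoising loss. The calculation above, with spikes $\omega_i/\sqrt q$, shows that this limit is $\sum_i(2q+3q^2/\omega_i^2)$. By (2), it is also the limiting loss of $\hat Z$. By (1), it equals $2\alpha(q-1)$.

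The two roots of this quadratic equation have product $2\alpha/(3\sum_i\omega_i^{-2})$, which exceeds $16$ for large $\alpha$. Since $q\le4$, it is the smaller root. In particular, it does not depend on the subsequence.

Finally, $q\ge1$ and the equation give $q\ge1+r/\alpha$. The limiting loss is at least $q\sum_i(2+3/\omega_i^2)=qR_r(0)$. ∎

## References

1. J. Agterberg and R. Vidal, *A high-dimensional statistical theory for convex and nonconvex matrix sensing*, arXiv:2506.20659.
2. A. D. McRae, *Low solution rank of the matrix LASSO under RIP with consequences for rank-constrained algorithms*, arXiv:2404.12828.
3. A. D. McRae and R. Y. Zhang, *Sharp recovery and landscape guarantees for the nonconvex matrix LASSO*, arXiv:2604.19381.
4. D. Stöger and Y. Zhu, *Non-convex matrix sensing: breaking the quadratic rank barrier in the sample complexity*, arXiv:2408.13276.
5. V. Erba, E. Troiani, L. Zdeborová and F. Krzakala, *The nuclear route: sharp asymptotics of ERM in overparameterized quadratic networks*, arXiv:2505.17958.
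6. J. Girardin, E. Troiani, Y. Xu, V. Erba, F. Krzakala and L. Zdeborová, *How width and data shape generalization scaling laws in quadratic neural networks*, arXiv:2606.28242.
7. E. Bolthausen, *An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model*, Comm. Math. Phys., 2014. M. Bayati and A. Montanari, *The dynamics of message passing on dense graphs, with applications to compressed sensing*, IEEE Trans. Inf. Theory, 2011.
8. G. Reeves, *Dimension-free bounds for generalized first-order methods via Gaussian coupling*, arXiv:2508.10782.
9. G. Schechtman, *A remark concerning the dependence on ε in Dvoretzky's theorem*, Lecture Notes in Math. 1376, 1989.
10. M. Rudelson and R. Vershynin, *Delocalization of eigenvectors of random matrices with independent entries*, Duke Math. J., 2015.
11. K. Davidson and S. Szarek, *Local operator theory, random matrices and Banach spaces*, 2001. G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, 1986. E. Meckes, *The Random Matrix Theory of the Classical Compact Groups*, 2019, Ch. 5. E. Candès and Y. Plan, IEEE Trans. Inf. Theory 57 (2011), 2342–2359. R. Vershynin, *High-Dimensional Probability*, 2018, Ch. 9.
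12. W. Ha, H. Liu and R. F. Barber, *An equivalence between critical points for rank constraints versus low-rank factorizations*, SIAM J. Optim., 2020.
13. I. Dumitriu and A. Edelman, *Matrix models for beta ensembles*, J. Math. Phys., 2002.
14. F. Benaych-Georges and R. R. Nadakuditi, *The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices*, Adv. Math., 2011.
15. M. Gavish and D. Donoho, *The optimal hard threshold for singular values is $4/\sqrt3$*, IEEE Trans. Inf. Theory, 2014.
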